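# A short proof of the Choksi–Peletier small volume fraction limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choksi and Peletier computed the first- and second-order Γ-limits of the sharp-interface diblock copolymer energy at small volume fraction, in dimensions two and three. We prove all four theorems by one short argument. A set of bounded volume and perimeter can be cut along a grid of mesh $\ell$ at a cost in perimeter of $O(\ell^{-2})$ in dimension three, and at no cost in dimension two if $\ell$ is large. A single grid therefore separates the droplets with an error that is negligible even at second order. Integrating the same estimate over the mesh size gives compactness of each droplet.

## 1. The theorem

Let $n\in\{2,3\}$, $\mathbb T=\mathbb R^n/\mathbb Z^n$ and $0<\eta<1$. Write $|Z|$ for the volume of a set and $P(Z)$ for its perimeter. For $Z\subset\mathbb R^n$ we use the following notation.

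If $n=3$,
$$
\Phi(x)=\frac1{4\pi|x|},\qquad \varepsilon=\eta,\qquad
\mathcal E(Z)=P(Z)+\iint_{Z\times Z}\Phi(x-y),\qquad W(Z)=0 .
$$
If $n=2$,
$$
\Phi(x)=-\frac{\log|x|}{2\pi},\qquad \varepsilon=\frac1{|\log\eta|},\qquad
\mathcal E(Z)=P(Z)+\frac{|Z|^2}{2\pi},\qquad W(Z)=\iint_{Z\times Z}\Phi(x-y).
$$
Let $w(m)$ be the value of $W$ on a ball of volume $m$.

Let $G$ be the zero-mean Green's function of $-\Delta$ on $\mathbb T$. It is continuous as a map into $(-\infty,+\infty]$ and is infinite only at $0$. Near $0$ we have $G=\Phi+g$ with $g$ continuous.

Define
$$
e(m)=\inf\{\mathcal E(Z):|Z|=m\},\qquad
\bar e(m)=\inf\Big\{\sum_{i=1}^\infty e(m_i): m_i\ge0,\ \sum_i m_i=m\Big\}.
$$
A finite or countable family of positive masses with finite sum is *optimal* if $\sum e(m_i)=\bar e(\sum m_i)$.

For $v=\eta^{-n}1_A$, where $A\subset\mathbb T$ has finite perimeter, set
$$
E_\eta(v)=\eta\int_{\mathbb T}|\nabla v|+\varepsilon\iint G(x-y)v(x)v(y)\,dx\,dy,
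\qquad
F_\eta(v)=\frac{E_\eta(v)-\bar e(\int v)}{\varepsilon}.
$$
The double integral equals $\|v-\int v\|_{H^{-1}}^2$, so it is nonnegative. Both functionals are $+\infty$ on all other Radon measures.

Let $\mu=\sum m_i\delta_{x_i}$ be a finite measure, with $m_i>0$ and the $x_i$ distinct. The sum may be empty, finite or countable. Set
$$
E_0(\mu)=\sum_i\bar e(m_i).
$$
If the family $(m_i)$ is finite and optimal, and each infimum $e(m_i)$ is attained, set
$$
F_0(\mu)=\sum_i\big(w(m_i)+g(0)m_i^2\big)+\sum_{i\ne j}m_im_j\,G(x_i-x_j).
$$
In all other cases $E_0$ and $F_0$ are $+\infty$. The symbol $\rightharpoonup$ denotes weak-* convergence of measures.

**Theorem** (Choksi–Peletier [5]). *Let $n\in\{2,3\}$, let $(H_\eta,H_0)$ be either $(E_\eta,E_0)$ or $(F_\eta,F_0)$, and let $\eta\to0$.*

1. *If $\int v_\eta$ and $H_\eta(v_\eta)$ are bounded above, then a subsequence of $v_\eta$ converges to an at most countable sum of point masses.*
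2. *If $v_\eta\rightharpoonup\mu$, then $\liminf H_\eta(v_\eta)\ge H_0(\mu)$.*
3. *If $H_0(\mu)<\infty$, there are $v_\eta\rightharpoonup\mu$ with $\int v_\eta=\mu(\mathbb T)$ and $\limsup H_\eta(v_\eta)\le H_0(\mu)$.*

This comprises Theorems 4.2, 4.4, 6.1 and 6.4 of the arXiv version of [5]. Lemma 2 below shows that the definitions match. For $n=3$ it gives $\bar e=e$. For $n=2$ it shows that $e(m)$ is always attained and that an optimal family consists of equal masses $m$. These satisfy $e(m)=\bar e(m)$, since otherwise splitting one of them would lower the sum.

Three points in the printed statements need comment.

* The mass bound in part 1 is assumed in [5, Lemma 5.1 and Section 7]. It is necessary, because $E_\eta(\eta^{-n})=0$.
* "Countable support" in [5] means that the limit is concentrated on a countable set. The atoms may be dense.
* Two constants in the planar $F_0$ are misprinted in the arXiv version. The sum over ordered pairs $i\neq j$ carries no factor $\frac12$, as identity (8) below shows. Also, the mean of $\log|x-y|$ over the circles $|x|=s$, $|y|=t$ is $\log\max(s,t)$. Its mean over $B_r\times B_r$ is therefore $\int_0^14t^3\log(rt)\,dt=\log r-\frac14$. This gives
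$$
w(m)=\frac{m^2}{8\pi}\Big(1-2\log\frac m\pi\Big)\qquad(n=2),
$$
with $1$ in place of the printed $3$.

## 2. Earlier proofs and what is new

The original three-dimensional proof [5] has four main ingredients:

* Lions' second concentration-compactness lemma;
* a truncation that lowers the perimeter by a quantified amount, built from isoperimetry on spheres and Sobolev inequalities on perforated domains;
* a concavity analysis of $e$;
* a second blow-up, in which these tools are applied again to show that each $e(m_i)$ is attained.

In the plane, [5] decomposes smooth approximations into connected components and proves equality of the masses by a long case analysis.

Later work in three dimensions extracts droplets one at a time with the compactness lemma of Frank and Lieb [8]. Alama, Bronsard, Choksi and Topaloglu [1] do this for minimizers of a confined problem, and use regularity theory for the finer lower bound. The closest argument I know is that of Frank, Lewin and Seiringer [7, Theorem 3], for sequences minimizing the energy per unit volume in $\mathbb R^3$. They extract droplets inductively, cut again at a fixed radius, and cut a third time at radii adapted to the distances between droplets. Alama, Bronsard, Lu and Wang [2] extend the planar theorem to ternary systems. Chodosh and Gianocca [4] recently determined for which $m$ the three-dimensional infimum $e(m)$ is attained, and showed that the minimizers are balls. None of these results is used here.

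**What is new is the proof.** We decompose the set once, along a grid chosen without locating any droplet. The same decomposition serves both orders and both dimensions. It replaces the concentration-compactness lemmas, the truncation and the inductive extraction. An explicit inequality, (7), replaces the second blow-up. A change of variable replaces the planar case analysis.

Several ingredients are borrowed. Averaging over shifted grids is classical (see for example [11]) and normally gives a cost of order $\ell^{-1}$. That is too large here, so we average the *square root* of the cross-sectional area instead. Ordering cubes by mass is a standard device (see for example [3]). Integrating a comparison between cutting cost and Coulomb gain is in the spirit of the nonexistence proof of Frank, Killip and Nam [6]. The differential inequality in Lemma 2 is standard (compare [9]), and a reduction to two masses appears in [8]. The expansion (8) and the recovery sequences follow [5].

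We use only textbook facts about sets of finite perimeter (see [10]): the isoperimetric inequality with its equality case, the Sobolev inequality for $BV$ functions, local $L^1$ compactness under a perimeter bound, and lower semicontinuity of perimeter. We also use the *cutting formula*. For almost every sphere $S$ with a given centre, and almost every translate $S$ of a grid of hyperplanes, the perimeters of the pieces into which $S$ cuts $Z$ add up to
$$
P(Z)+2\mathcal H^{n-1}(Z\cap S).
$$

## 3. Three lemmas

**Lemma 1 (cheap grids).** *Let $\ell>0$. Let $X$ be $\mathbb R^n$, or a torus $\mathbb R^n/L\mathbb Z^n$ with $L\ge1$ and $L/\ell\in\{2,3,\dots\}$. Let $Z\subset X$ satisfy $|Z|+P(Z)\le\Lambda$. Then $X$ can be tiled by cubes $Q$ of side $\ell$ so that*
$$
0\le\sum_QP(Z\cap Q)-P(Z)\le
\begin{cases}C\Lambda^2\ell^{-2}&\text{if }n=3,\\ 0&\text{if }n=2\text{ and }\ell>\Lambda,\end{cases}
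$$
*where $C$ is an absolute constant.*

*Proof.* Let $a(t)$ and $p(t)$ be the volume and perimeter of the slice $Z\cap\{x_1=t\}$ within its hyperplane. Then $\int a=|Z|$ and $\int p\le P(Z)$. To see the second relation, mollify $1_Z$ and bound the tangential gradient by the full gradient. Then pass to the limit, using lower semicontinuity on almost every slice and Fatou's lemma.

Put $b=\sqrt a$ if $n=3$, and $b=1_{\{a>0\}}$ if $n=2$. Then
$$
b\le C_n(p+a),\qquad\text{with } C_2=1 .
$$
For $n=3$ this is the two-dimensional Sobolev inequality $\|u\|_2\le C(\int|\nabla u|+L^{-1}\|u\|_1)$, where $L=\infty$ for the plane. For $n=2$, a slice of positive length either has $p\ge 1$ or is the whole line or circle, in which case $a\geq1$.

Consequently $\int_0^\ell\sum_kb(t+k\ell)\,dt\le C_n\Lambda$, where $k$ indexes the distinct parallel hyperplanes. So, for a set of $t$ of positive measure,
$$
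\sum_kb(t+k\ell)\le C_n\Lambda/\ell. \tag{1}
$$
If $n=3$, squaring (1) gives $\sum_ka(t+k\ell)\le C_3^2\Lambda^2/\ell^2$. If $n=2$ and $\ell>\Lambda$, the left side of (1) is an integer less than $1$, so every $a(t+k\ell)$ vanishes. Choose such a shift in each coordinate direction, avoiding a null set, and apply the cutting formula. ∎

**Lemma 2 (the local problem).**

(a) *The functions $e$ and $\bar e$ are continuous on $[0,\infty)$ and vanish at $0$. The infimum defining $e$ may be restricted to bounded sets.*

(b) *Minimizers for $e(m)$ are essentially bounded, and optimal families are finite.*

(c) *If $n=3$, then $\bar e=e$. If $n=2$, the minimizers are exactly the discs, and the masses in an optimal family are equal.*

*Proof.* A dilation that multiplies volume by $\lambda$ multiplies each term of $\mathcal E$ by a power of $\lambda$ with exponent in $[\frac12,2]$. Thus, for $f=e$ and for $f=\bar e$,
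$$
\lambda^{1/2}f(m)\le f(\lambda m)\le\lambda^2f(m)\qquad(\lambda\ge1). \tag{2}
$$
Since $f$ is finite and $f(0)=0$, this gives continuity on $[0,\infty)$.

*The case $n=2$.* By the isoperimetric inequality, the minimizers are the discs and $e(m)=m^2/2\pi+2\sqrt{\pi m}$. Two members $a,b>0$ of an optimal family minimize $e(a)+e(b)$ among nonnegative pairs with the same sum $s$. In terms of $q=\sqrt{ab}\in[0,s/2]$,
$$
e(a)+e(b)=\frac{s^2-2q^2}{2\pi}+2\sqrt{\pi(s+2q)} .
$$
This is strictly concave in $q$, so it can be minimal only at an endpoint. Since $q>0$, we get $q=s/2$, that is, $a=b$. A summable family of equal positive masses is finite.

*The case $n=3$.* Given $Z$ of finite volume and energy, put $u(r)=|Z\setminus B_r|$. This function is absolutely continuous and decreases to $0$. By the cutting formula and $\Phi\ge0$,
$$
\mathcal E(Z\cap B_r)+\mathcal E(Z\setminus B_r)\le\mathcal E(Z)-2u'(r)\qquad\text{for a.e. }r. \tag{3}
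$$
Since $u'$ is integrable, we can choose such radii $r_j\to\infty$ with $u'(r_j)\to0$. Dilating $Z\cap B_{r_j}$ back to volume $|Z|$ shows that bounded sets suffice. Placing two bounded sets far apart then gives $e(a+b)\le e(a)+e(b)$. By continuity $e$ is countably subadditive, so $\bar e=e$.

Fix $m>0$. By (2), $e(m-s)\ge(1-2s/m)e(m)$ for $0\le s\le m$. By the isoperimetric inequality, $e(s)\ge2s^{2/3}$. Hence there is $s_0(m)\in(0,m)$ such that
$$
e(s)+e(m-s)-e(m)\ge s^{2/3}\qquad\text{for }0\le s\le s_0(m). \tag{4}
$$
In an optimal family of total mass $m$, subadditivity gives $e(m_i)+e(m-m_i)\le e(m)$. So every $m_i$ exceeds $s_0(m)$, and the family is finite.

Finally, if $Z$ is a minimizer of volume $m$, then (3) and (4) give $u^{2/3}\le-2u'$ for almost every large $r$. Thus $(u^{1/3})'\le-\frac16$ as long as $u>0$, and $u$ vanishes at a finite radius. ∎

Write $D(Z)=\mathcal E(Z)-e(|Z|)\ge0$ for the *deficit* of $Z$.

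**Lemma 3 (a small deficit prevents splitting).** *Let $Z_j\subset\mathbb R^3$ be bounded sets with*
$$
|Z_j|+P(Z_j)\le\Lambda,\qquad |Z_j|\to m>0,\qquad D(Z_j)\operatorname{diam}Z_j\to0 .
$$
*Then, after translations, a subsequence converges in $L^1(\mathbb R^3)$.*

*Proof.* Let $Z$ be one of these sets and let $d$ be its diameter. Apply Lemma 1 with cubes of diameter $\rho$. By subadditivity, $e(|Z|)\le\sum_Q\mathcal E(Z\cap Q)$. Points at distance greater than $\rho$ lie in different cubes, so their interaction is absent from this sum. Therefore, for every $\rho>0$,
$$
\iint_{Z\times Z}\frac{1_{\{|x-y|>\rho\}}}{4\pi|x-y|}\,dx\,dy\le D(Z)+\frac{C\Lambda^2}{\rho^2}. \tag{5}
$$
For $0<r<d$, integrate over $\rho\in(r/2,d)$:
$$
\iint_{Z\times Z}\frac{(|x-y|-r/2)_+}{4\pi|x-y|}\,dx\,dy\le d\,D(Z)+\frac{2C\Lambda^2}r. \tag{6}
$$
The integrand is at least $1/(8\pi)$ where $|x-y|>r$. Hence
$$
\omega_Z(r):=\big|\{(x,y)\in Z\times Z:|x-y|>r\}\big|\le8\pi\,d\,D(Z)+\frac{C'\Lambda^2}r. \tag{7}
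$$
This also holds for $r\ge d$, when the left side is zero.

By (7), we can fix $r_0$ such that $\omega_{Z_j}(r_0)<\frac12|Z_j|^2$ for all large $j$. By Fubini's theorem, some ball of radius $r_0$ then contains at least half of $Z_j$. Translate its centre to the origin. For every $r>0$,
$$
\tfrac12|Z_j|\,|Z_j\setminus B_{r_0+r}|\le\omega_{Z_j}(r)\le o(1)+C'\Lambda^2/r\qquad(j\to\infty).
$$
So no mass escapes to infinity, and local $L^1$ compactness gives the claim. ∎

## 4. Proof of the theorem

### The energy identity

Let $v=\eta^{-n}1_A$, where $A$ is a finite disjoint union of sets $x_k+\eta Z_k$. Assume that all the sets $\eta Z_k$ lie in a sufficiently small ball about $0$. Define
$$
\begin{aligned}
R_{jk}&=\iint_{Z_j\times Z_k}G\big(x_j-x_k+\eta(y-z)\big)\,dy\,dz\qquad(j\ne k),\\
R_{kk}&=W(Z_k)+\iint_{Z_k\times Z_k}g\big(\eta(y-z)\big)\,dy\,dz,
\end{aligned}
$$
and let $\kappa=\sum_kP(Z_k)-\eta^{1-n}P(A)$ be the cost of the decomposition. We have $\varepsilon\Phi(\eta y)=\Phi(y)$ for $n=3$, and $\varepsilon\Phi(\eta y)=\frac1{2\pi}+\varepsilon\Phi(y)$ for $n=2$. A change of variables therefore gives
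$$
E_\eta(v)=\sum_k\mathcal E(Z_k)+\varepsilon\sum_{j,k}R_{jk}-\kappa. \tag{8}
$$

### Compactness and lower bounds

In part 2 we may assume that the lower limit is less than $+\infty$ and pass to a subsequence realizing it. Weak convergence bounds the masses. So in both parts 1 and 2 we may assume that $v_\eta=\eta^{-n}1_{A_\eta}$, with $M_\eta=\int v_\eta$ and $H_\eta(v_\eta)$ bounded above, and we may take further subsequences freely.

Since $E_\eta(v_\eta)=\bar e(M_\eta)+\varepsilon F_\eta(v_\eta)$, the energies $E_\eta(v_\eta)$ are bounded for either choice of $H_\eta$. Hence the volume and perimeter of the dilated set $\eta^{-1}A_\eta\subset\mathbb R^n/\eta^{-1}\mathbb Z^n$ add up to at most some fixed $\Lambda>0$. From now on, constants may depend on $\Lambda$.

**Step 1: cut once.** Apply Lemma 1 to $\eta^{-1}A_\eta$, with a mesh $\ell=\ell_\eta$ such that $1/(\eta\ell)$ is an integer and
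$$
\ell\sim\eta^{-2/3}\quad(n=3),\qquad\qquad \ell\to2\Lambda\quad(n=2).
$$
This writes $A_\eta$ as a disjoint union of sets $x_k^\eta+\eta Z_k^\eta$, with $Z_k^\eta\subset[-\ell/2,\ell/2]^n$. The cost $\kappa$ is $O(\eta^{4/3})$ for $n=3$ and zero for $n=2$. In both cases
$$
\eta\ell\to0,\qquad\kappa=o(\varepsilon). \tag{9}
$$
Order the pieces by decreasing volume $m_k^\eta=|Z_k^\eta|$, and extend the list by empty sets. The function $G$ is bounded below, $g$ is bounded near $0$, and for $n=2$ the mesh is bounded. Hence
$$
R_{jk}\ge-Cm_j^\eta m_k^\eta\qquad\text{for all }j,k. \tag{10}
$$

**Step 2: compactness.** By the isoperimetric inequality,
$$
\sum_k(m_k^\eta)^{1-1/n}\le C\sum_kP(Z_k^\eta)\le C.
$$
The ordering gives $m_k^\eta\le\Lambda/k$. Therefore, uniformly in $\eta$,
$$
\sum_{k>K}m_k^\eta\le CK^{-1/n}.
$$
Along a diagonal subsequence, $m_k^\eta\to m_k$ and $x_k^\eta\to x_k$ for every $k$. The tail bound and $\eta\ell\to0$ give
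$$
v_\eta\rightharpoonup\mu=\sum_km_k\delta_{x_k},\qquad M_\eta\to M=\sum_km_k .
$$
This proves part 1. At this stage the points $x_k$ need not be distinct.

**Step 3: first order.** By (8)–(10), continuity of $e$ and Fatou's lemma,
$$
\liminf E_\eta(v_\eta)\ge\sum_ke(m_k)\ge E_0(\mu).
$$
For the last inequality, group the indices with the same point $x_k$ and use the definition of $\bar e$.

**Step 4: second order.** Suppose that $F_\eta(v_\eta)$ is bounded above. By (8) and (9),
$$
F_\eta(v_\eta)=\frac1\varepsilon\sum_kD(Z_k^\eta)
+\frac1\varepsilon\Big[\sum_ke(m_k^\eta)-\bar e(M_\eta)\Big]
+\sum_{j,k}R_{jk}+o(1). \tag{11}
$$
The first two terms are nonnegative, and the third is bounded below by (10). So all three are bounded. Each yields one of the conditions in the definition of $F_0$.

*The masses form a finite optimal family.* The bracket in (11) tends to zero. Fatou's lemma and continuity give $\sum_ke(m_k)\le\bar e(M)$, so the positive $m_k$ form an optimal family. By Lemma 2 there are finitely many of them, say $m_1,\dots,m_N$ with $N\ge0$. In particular,
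$$
\sum_{k>N}m_k^\eta=M_\eta-\sum_{k\le N}m_k^\eta\to0. \tag{12}
$$

*Each $e(m_k)$ is attained.* Fix $k\le N$. By (11), $D(Z_k^\eta)=O(\varepsilon)$. If $n=3$, then
$$
D(Z_k^\eta)\operatorname{diam}Z_k^\eta=O(\eta\ell)\to0,
$$
and Lemma 3 applies. If $n=2$, the sets $Z_k^\eta$ lie in a fixed square and have bounded perimeter. In either case a subsequence converges in $L^1$ to a set $Z_k$ of volume $m_k$, after translations if $n=3$. Lower semicontinuity of perimeter and Fatou's lemma give
$$
\mathcal E(Z_k)\le\liminf\big(e(m_k^\eta)+D(Z_k^\eta)\big)=e(m_k).
$$
So $Z_k$ is a minimizer. For $n=2$ it is a disc, and $W(Z_k^\eta)\to w(m_k)$ by dominated convergence.

*The points are distinct, and the lower bound holds.* Since $\eta\ell\to0$, for $j,k\le N$ we have
$$
R_{kk}\to w(m_k)+g(0)m_k^2,\qquad
R_{jk}\to m_jm_k\,G(x_j-x_k)\in(-\infty,+\infty]\quad(j\ne k).
$$
By (10) and (12), the sum of the remaining $R_{jk}$ has nonnegative lower limit. As $\sum R_{jk}$ is bounded and $G(0)=+\infty$, the points $x_1,\dots,x_N$ are distinct. Thus $\mu$ lies in the domain of $F_0$, and (11) gives
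$$
\liminf F_\eta(v_\eta)\ge\liminf\sum_{j,k}R_{jk}\ge F_0(\mu).
$$
This proves part 2.

### Upper bounds

Let $\nu=\sum_{k=1}^Nm_k\delta_{x_k}$ with distinct points, and take bounded sets $Z_k$ of finite perimeter and volume $m_k$. For small $\eta$ the sets $x_k+\eta Z_k$ are at positive distance from each other. Hence
$$
v_\eta=\eta^{-n}\sum_k1_{x_k+\eta Z_k}
$$
is admissible, has mass $\nu(\mathbb T)$, and converges to $\nu$. Here $\kappa=0$, so (8) gives
$$
E_\eta(v_\eta)=\sum_k\mathcal E(Z_k)
+\varepsilon\Big[\sum_k\big(W(Z_k)+g(0)m_k^2\big)+\sum_{j\ne k}m_jm_kG(x_j-x_k)+o(1)\Big]. \tag{13}
$$

*Second order.* If $F_0(\mu)<\infty$, take $\nu=\mu$ and let the $Z_k$ be minimizers. They are bounded by Lemma 2. Then $\sum\mathcal E(Z_k)=\bar e(\mu(\mathbb T))$ and $W(Z_k)=w(m_k)$, so (13) says that $F_\eta(v_\eta)\to F_0(\mu)$.

*First order.* Let $E_0(\mu)<\infty$ with $\mu\neq0$, the zero measure being trivial. Fix $\theta>0$ and a metric for weak-* convergence on the nonnegative measures of mass $\mu(\mathbb T)$. Split the $i$-th atom of $\mu$ as in the definition of $\bar e$, with error at most $2^{-i}\theta$. This gives
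$$
\mu=\sum_ka_k\delta_{y_k},\qquad\sum_ke(a_k)\le E_0(\mu)+\theta,
$$
where points may repeat. Replace a sufficiently small tail of this sum by one atom of the same total mass. Then move the finitely many points slightly to make them distinct. Since $e(s)\to0$ as $s\to0$, we obtain a finite sum $\nu=\sum m_k\delta_{x_k}$ of mass $\mu(\mathbb T)$, within distance $\theta$ of $\mu$, with $\sum e(m_k)\le E_0(\mu)+2\theta$.

By Lemma 2, choose bounded sets $Z_k$ of volume $m_k$ with $\sum\mathcal E(Z_k)\le E_0(\mu)+3\theta$. Then (13) gives $v_\eta\rightharpoonup\nu$ with $\lim E_\eta(v_\eta)\le E_0(\mu)+3\theta$. Letting $\theta$ tend to zero sufficiently slowly with $\eta$ proves part 3. ∎

## References

1. S. Alama, L. Bronsard, R. Choksi, I. Topaloglu, *Droplet phase in a nonlocal isoperimetric problem under confinement*, arXiv:1609.03589.
2. S. Alama, L. Bronsard, X. Lu, C. Wang, *Periodic minimizers of a ternary non-local isoperimetric problem*, arXiv:1912.08971.
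3. J. Candau-Tilh, *A concentration-compactness principle for perturbed isoperimetric problems with general assumptions*, arXiv:2406.16379.
4. O. Chodosh, M. Gianocca, *No compromise in the liquid drop model*, arXiv:2608.11517.
5. R. Choksi, M. A. Peletier, *Small volume fraction limit of the diblock copolymer problem: I. Sharp-interface functional*, SIAM J. Math. Anal. 42 (2010), 1334–1370; arXiv:0907.2224.
6. R. L. Frank, R. Killip, P. T. Nam, *Nonexistence of large nuclei in the liquid drop model*, Lett. Math. Phys. 106 (2016), 1033–1036.
7. R. L. Frank, M. Lewin, R. Seiringer, *Liquid drop model for nuclear matter in the low density limit*, arXiv:2507.14012.
8. R. L. Frank, E. H. Lieb, *A compactness lemma and its application to the existence of minimizers for the liquid drop model*, SIAM J. Math. Anal. 47 (2015), 4436–4450.
9. H. Knüpfer, C. B. Muratov, *On an isoperimetric problem with a competing non-local term. II. The general case*, arXiv:1206.7078.
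10. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012; L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000, Chapter 3.
11. S. Nardulli, *The isoperimetric profile of a compact Riemannian manifold for small volumes*, arXiv:0710.1396.
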